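\documentclass[11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\EVal}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oZ}{\overline{Z}}

\title{A short proof of aging and sub-aging\\for one-dimensional random conductance models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Croydon, Kious and Scali proved that a random walk on $\Z$ with heavy-tailed resistances ages through its maximum, and that its position shows aging and sub-aging when the conductances are heavy-tailed as well. We give a short proof of these theorems, with the same hypotheses and limit functions. It rests on two elementary bounds for a walk on a finite interval: at a fixed time, the law of the position is dominated by the conductances, and the law of the maximum is dominated by the resistances. The proof also gives aging of the maximum when both tails are heavy.
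\end{abstract}

\section{Introduction}

This article concerns aging for a reversible nearest-neighbour walk on $\Z$ in an i.i.d.\ environment. Two kinds of edge can slow such a walk down. An edge of very large conductance is a \emph{trap}, which the walk crosses many times in a row. An edge of very large resistance is a \emph{wall}, which the walk fails to cross many times before it succeeds. A traps holds the position of the walk in place, and a wall holds its maximum in place. Aging means that such a quantity has the same value at times $t$ and $ht$ with a probability that tends to a non-trivial limit as $t\to\infty$.

Traps were studied first in Bouchaud's model \cite{Bou92}. In dimension one, Fontes, Isopi and Newman \cite{FIN02} found its scaling limit and proved aging, and Ben Arous and \v{C}ern\'y \cite{BC05} proved sub-aging, which takes place on a time scale shorter than the age of the system. More recently, Noda \cite{Nod24} extended these results to trap models on resistance metric spaces, by proving that the transition densities form a precompact family.

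For walls, the scaling limit goes back to Kawazu and Kesten \cite{KK84}. Croydon, Fukushima and Junk \cite{CFJ23} obtained limits with walls, traps and a weak bias for Mott variable-range hopping. They observed that walls and traps play dual roles, and conjectured that the maximum of the Mott walk ages.

The theorems we prove are due to Croydon, Kious and Scali \cite{CKS25}. The difficulty in them is that a scaling limit locates the walk only up to an error $o(n)$, whereas the aging events depend on single edges. In \cite{CKS25}, the scaling limit is obtained from the theory of resistance forms \cite{Cro18}. The error is then removed by analysing the walk near each wall and each trap, using convergence from varying starting points and fine path properties of the limit, which include a time-reversal argument. We replace that analysis by one lemma on finite networks, Lemma~\ref{lem:key}. No result of \cite{CKS25} or \cite{CFJ23} is used.

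\subsection{The two models}

Let $(c_i)_{i\in\Z}$ be positive i.i.d.\ random variables under $\mathbf P$. We regard $c_i$ as the conductance of the edge $\{i,i+1\}$, called edge $i$, and $r_i\coloneqq 1/c_i$ as its resistance.

\begin{assumption}
One of the following holds, where $\alpha_0,\alpha_\infty\in(0,1)$, the functions $L_0,L_\infty$ vary slowly at infinity, and $t>1$:
\begin{align}
\mathbf P(r_0>t)&=L_0(t)t^{-\alpha_0}\quad\text{and}\quad \mathbf E[c_0]<\infty;\tag{RW}\label{RW}\\
\mathbf P(r_0>t)&=L_0(t)t^{-\alpha_0}\quad\text{and}\quad \mathbf P(c_0>t)=L_\infty(t)t^{-\alpha_\infty}.\tag{RWT}\label{RWT}
\end{align}
\end{assumption}

Fix a bias parameter $\lambda\in\R$. At scale $n$, put
\[
c_i^{\lambda/n}\coloneqq c_ie^{2\lambda i/n},\qquad r_i^{\lambda/n}\coloneqq 1/c_i^{\lambda/n},\qquad c^{\lambda/n}(x)\coloneqq c_{x-1}^{\lambda/n}+c_x^{\lambda/n}.
\]
The walk $X$ starts from $0$ and jumps at rate one. From $x$ it moves to $x+1$ with probability $c^{\lambda/n}_x/c^{\lambda/n}(x)$, and otherwise to $x-1$. Its law averaged over the environment, the annealed law, is $\Prob^{\lambda/n}$. The relevant scales are
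\begin{gather*}
d_{n,0}\coloneqq\inf\{t>0:\mathbf P(r_0>t)\le 1/n\},\qquad d_{n,\infty}\coloneqq\inf\{t>0:\mathbf P(c_0>t)\le 1/n\},\\
a_n\coloneqq nd_{n,0},\qquad b_n\coloneqq d_{n,\infty}d_{n,0}.
\end{gather*}
To treat the two models together, let $v_n\coloneqq n$ under \eqref{RW} and $v_n\coloneqq d_{n,\infty}$ under \eqref{RWT}. The time scale $\gamma_n\coloneqq v_nd_{n,0}$ is then $a_n$ in the first case and $b_n$ in the second.

\subsection{Main results}

For a path $f$, write $\overline f_{[s,t]}\coloneqq\sup_{s\le u\le t}f_u$ and $\overline f_t\coloneqq\overline f_{[0,t]}$. The first theorem describes the effect of the walls.

\begin{theorem}\label{thm:walls}
Assume \eqref{RW} or \eqref{RWT}. There is an explicit function $\theta:(1,\infty)\to(0,1)$, depending on the model, such that for every $h>1$,
\[
\lim_{n\to\infty}\Prob^{\lambda/n}\left(\oX_{\gamma_n}=\oX_{[\gamma_n,h\gamma_n]}\right)=\theta(h).
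\]
\end{theorem}

Under \eqref{RW} this is \cite[Theorem 1.3]{CKS25}. (Our numbering of \cite{CKS25} follows its arXiv version of August 2023.) The case \eqref{RWT} was expected there but not proved. The second theorem, which is \cite[Theorem 1.5]{CKS25}, describes the effect of the traps.

\begin{theorem}\label{thm:traps}
Assume \eqref{RWT}. There are explicit functions $\widetilde\theta:(1,\infty)\to(0,1)$ and $\overline\theta:(0,\infty)\to(0,1)$ such that for every $h>1$,
\[
\lim_{n\to\infty}\Prob^{\lambda/n}\left(|X_{b_n}-X_{hb_n}|\le1\right)=\widetilde\theta(h),
\]
and for every $h>0$,
\[
\lim_{n\to\infty}\Prob^{\lambda/n}\left(|X_{b_n+s_1d_{n,\infty}}-X_{b_n+s_2d_{n,\infty}}|\le1\ \ \forall s_1,s_2\in[0,h]\right)=\overline\theta(h).
\]
\end{theorem}

\subsection{Outline of the proof}

Consider an interval of total conductance $V$ and total resistance $R$, and a time of order $VR$. Lemma~\ref{lem:key} says that, while the walk has not left the interval, its position equals $y$ with probability $O((c_{y-1}+c_y)/V)$, and its maximum equals $y$ with probability $O(r_y/R)$. A heavy-tailed sum is dominated by a few terms. Hence, with high probability, the maximum is at one of a bounded number of large walls, and under \eqref{RWT} the position is at one of a bounded number of deep traps. These lie at distances of order $n$ from each other, so the scaling limit is accurate enough to tell which one it is. The aging statements follow immediately.

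The bound on the position is a simple instance of the familiar control of heat kernels by volume and resistance (see \cite{Kig12}, and \cite{Nod24} for the use of heat kernels in aging). We have not seen the bound on the maximum elsewhere. Three other ideas are borrowed. Building all the walks from one Brownian motion is Stone's method \cite{Sto63}, also used in \cite{KK84,FIN02}. Coupling the environments so that individual atoms converge comes from \cite{FIN02}. Resampling the neighbours of deep traps comes from \cite[Section 6]{CKS25}.

Section~\ref{sec:limit} defines the limit process and gives the limit functions. Section~\ref{sec:env} couples the environments, and Section~\ref{sec:rw} contains the scaling limit and the two bounds. Aging is proved in Section~\ref{sec:aging} and sub-aging in Section~\ref{sec:sub}. Section~\ref{sec:facts} proves two lemmas on Brownian motion, which use only the definitions of Section~\ref{sec:def}.

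\section{The limit process and refined statements}\label{sec:limit}

\subsection{Limit environment and limit process}\label{sec:def}

Take independent Poisson point processes on $\R\times(0,\infty)$ with intensities $dy\,\alpha w^{-1-\alpha}dw$, for $\alpha=\alpha_0$ and $\alpha=\alpha_\infty$. Let $\nu^{\alpha_0}$ and $\nu^{\alpha_\infty}$ be the corresponding measures $\sum w\delta_y$. The limit environment is the pair
\[
\rho(dx)\coloneqq e^{-2\lambda x}\nu^{\alpha_0}(dx),\qquad
m(dx)\coloneqq\begin{cases}e^{2\lambda x}\,\mathbf E[c_0]\,dx&\text{under \eqref{RW}},\\ e^{2\lambda x}\,\nu^{\alpha_\infty}(dx)&\text{under \eqref{RWT}}.\end{cases}
\]
From now on, a \emph{wall} is an atom of $\rho$ and a \emph{trap} is an atom of $m$. The \emph{depth} of a trap $y$ is $w_y\coloneqq\nu^{\alpha_\infty}(\{y\})$. Almost surely, both measures are locally finite and charge every non-empty open interval, no wall is a trap, and no integer is a wall or a trap. We only consider such realisations.

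Set $S(x)\coloneqq\rho((0,x])$ for $x\ge0$ and $S(x)\coloneqq-\rho((x,0])$ for $x<0$. This function is right-continuous and strictly increasing. Its inverse $S^{-1}$ is continuous on $(S(-\infty),S(\infty))$ and equals $y$ on $[S(y-),S(y)]$. Let $B$ be an independent standard Brownian motion started from $0$, and let $L_u(z)$ be its jointly continuous occupation density. Define
\begin{equation}\label{eq:Z}
\Phi_u\coloneqq\int_\R L_u(S(x))\,m(dx),\qquad H_t\coloneqq\inf\{u:\Phi_u>t\},\qquad Z_t\coloneqq S^{-1}(B_{H_t}).
\end{equation}
The clock $\Phi$ is finite and continuous before the exit time $\zeta\le\infty$ of $B$ from $(S(-\infty),S(\infty))$. Lemma~\ref{lem:clock} shows that $H_t<\zeta$ for all $t$, so $Z$ is well defined. We write $\Prob^\lambda$ for its annealed law.

\begin{remark}
The process $Z$ is the one called $Z^\lambda$ in \cite{CKS25} under \eqref{RW}, and $\widetilde Z^\lambda$ under \eqref{RWT}. Under \eqref{RW}, the speed measure has the constant $2\mathbf E[c_0]$ in \cite[Section 2.1]{CKS25} and $\mathbf E[c_0]$ in \cite[Lemma 3.9]{CKS25}. The latter is the correct one when local time is an occupation density, as it is here. The former corresponds to a local time half as large.
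\end{remark}

\subsection{The limit functions}

The next two propositions imply Theorems~\ref{thm:walls} and~\ref{thm:traps}. They also contain the refined statements in \cite[Section 2.2]{CKS25}.

\begin{proposition}\label{prop:walls}
Assume \eqref{RW} or \eqref{RWT}. Theorem~\ref{thm:walls} holds with
\[
\theta(h)\coloneqq\Prob^\lambda\left(\oZ_1=\oZ_{[1,h]}\right).
\]
Moreover, under $\Prob^{\lambda/n}$, the rescaled resistance $d_{n,0}^{-1}r^{\lambda/n}_i$ of the edge $i=\oX_{\gamma_n}$ converges in distribution to $\rho(\{\oZ_1\})$, which has an atomless law on $(0,\infty)$.
\end{proposition}

\begin{proposition}\label{prop:traps}
Assume \eqref{RWT}. Then $Z_1$ is almost surely a trap, and Theorem~\ref{thm:traps} holds with
\[
\widetilde\theta(h)\coloneqq\Prob^\lambda(Z_1=Z_h),\qquad
\overline\theta(h)\coloneqq\EVal^\lambda\left[\exp\left(-h\,\frac{A^0+A^2}{2A^1}\right)\right],
\]
where $A^1\coloneqq w_{Z_1}$, and $A^0,A^2$ are copies of $c_0$, independent of each other and of $A^1$.
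\end{proposition}

\section{Coupling of the environments}\label{sec:env}

We allow the environment $\omega_n=(c_i)_{i\in\Z}$ used at scale $n$ to depend on $n$, without showing this in the notation. The discrete versions of $\rho$ and $m$ are
\[
\rho_n\coloneqq\frac1{d_{n,0}}\sum_{i\in\Z}r_i^{\lambda/n}\delta_{i/n},\qquad
m_n\coloneqq\frac1{2v_n}\sum_{i\in\Z}c_i^{\lambda/n}\left(\delta_{i/n}+\delta_{(i+1)/n}\right).
\]

\begin{definition}\label{def:conv}
The environments $\omega_n$ \emph{converge} to $(\rho,m)$ if $\rho_n\to\rho$ and $m_n\to m$ vaguely, and if for each wall or trap $y$ there are integers $j_n(y)$ with $j_n(y)/n\to y$ and
\[
d_{n,0}^{-1}\,r^{\lambda/n}_{j_n(y)}\to\rho(\{y\})\ \text{ if $y$ is a wall},\qquad
v_n^{-1}c^{\lambda/n}_{j_n(y)}\to m(\{y\})\ \text{ if $y$ is a trap}.
\]
\end{definition}

\begin{proposition}\label{prop:env}
There is a coupling in which every $\omega_n$ has law $\mathbf P$ and, almost surely, $\omega_n$ converges to $(\rho,m)$.
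\end{proposition}

\begin{proof}
Fix $s,s'>0$, and put $a=sr_0/d_{n,0}$ and $b=s'c_0/v_n$. If $\xi\ge0$ has a regularly varying tail of index $-\alpha\in(-1,0)$, then $\mathbf E[1-e^{-\xi/t}]\sim\Gamma(1-\alpha)\mathbf P(\xi>t)$ as $t\to\infty$ \cite[Corollary 8.1.7]{BGT87}. Hence
\[
n\mathbf E[1-e^{-a}]\to\Gamma(1-\alpha_0)s^{\alpha_0},\qquad
n\mathbf E[1-e^{-b}]\to\begin{cases}s'\,\mathbf E[c_0]&\text{under \eqref{RW}},\\ \Gamma(1-\alpha_\infty)(s')^{\alpha_\infty}&\text{under \eqref{RWT}},\end{cases}
\]
where the case \eqref{RW} is dominated convergence. Since $r_0c_0=1$,
\[
0\le(1-e^{-a})+(1-e^{-b})-(1-e^{-a-b})=(1-e^{-a})(1-e^{-b})\le ab=\frac{ss'}{\gamma_n}=o(1/n).
\]
So $n\mathbf E[1-e^{-a-b}]$ tends to the sum of the two limits above. By Laplace transforms, the random walk
\[
x\mapsto\sum_{0\le i<\lfloor nx\rfloor}\left(r_i/d_{n,0},\,c_i/v_n\right)
\]
converges in law at $x=1$ to a pair of independent variables. They are the values at $1$ of the subordinators $\nu^{\alpha_0}((0,x])$ and either $\mathbf E[c_0]x$ or $\nu^{\alpha_\infty}((0,x])$.

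For random walks in $\R^d$, convergence in law at time $1$ to a L\'evy process implies convergence in law in the Skorohod $J_1$ topology \cite[Theorem 16.14]{Kal02}. The negative edges give an independent copy. By Skorohod's representation theorem, we may take both convergences to be almost sure. Convergence in $J_1$ implies convergence at continuity points, and it implies that each jump of the limit is the limit, in location and size, of a single jump of the approximating paths \cite[Proposition VI.2.1]{JS03}. These are the requirements of Definition~\ref{def:conv} for $\lambda=0$. They are preserved on multiplying by the continuous weights $e^{\mp2\lambda x}$.
\end{proof}

\section{Random walk estimates}\label{sec:rw}

In this section we fix a limit environment for which the conclusions of Lemma~\ref{lem:clock} hold almost surely, and a sequence $\omega_n$ converging to it. The only randomness left is $B$, whose law we denote by $P$. The law of the walk started from $x$ is $P_x$.

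\subsection{Coupling of the walks}

\begin{proposition}\label{prop:stone}
The walks in the environments $\omega_n$ can be built from $B$ so that, $P$-almost surely, $Z^n_t\coloneqq n^{-1}X_{t\gamma_n}$ converges to $Z_t$ locally uniformly in $t$, and $Z$ is continuous.
\end{proposition}

\begin{proof}
Let $S_n(x)\coloneqq\rho_n([0,x))$ for $x\ge0$ and $S_n(x)\coloneqq-\rho_n([x,0))$ for $x<0$. Following \cite{Sto63}, define $Z^n_t\in n^{-1}\Z$ by
\[
\Phi^n_u\coloneqq\int_\R L_u(S_n(x))\,m_n(dx),\qquad H^n_t\coloneqq\inf\{u:\Phi^n_u>t\},\qquad S_n(Z^n_t)=B_{H^n_t}.
\]
To see that this has the right law, recall that Brownian motion from $0$ leaves $(-\ell,\ell')$ on the right with probability $\ell/(\ell+\ell')$. Its local time at $0$ up to that moment is independent of the exit side, and is exponential with mean $2\ell\ell'/(\ell+\ell')$. At $S_n(i/n)$ we have $\ell=r^{\lambda/n}_{i-1}/d_{n,0}$ and $\ell'=r^{\lambda/n}_i/d_{n,0}$. This gives the jump probabilities of $X$. As $m_n(\{i/n\})=c^{\lambda/n}(i)/(2v_n)$, the holding times have mean $1/\gamma_n$.

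Vague convergence of $\rho_n$ gives $S_n(x_n)\to S(x)$ whenever $x_n\to x$ and $x$ is not a wall. Since $S$ is strictly increasing, it follows that
\begin{equation}\label{eq:inverse}
S_n(x_n)\to z\in(S(-\infty),S(\infty))\quad\Longrightarrow\quad x_n\to S^{-1}(z).
\end{equation}
For $u<\zeta$, the function $L_u$ is continuous and has compact support in $(S(-K),S(K))$ for some integer $K$. Thus only $[-K,K]$ contributes to $\Phi^n_u$ for large $n$. The set of walls is $m$-null, so the extended continuous mapping theorem \cite[Theorem 4.27]{Kal02} gives $\Phi^n_u\to\Phi_u$. By monotonicity and the continuity of $\Phi$, this convergence is locally uniform on $[0,\zeta)$.

Now let $t_n\to t$, and choose $u_0<\zeta$ with $\Phi_{u_0}>t$. For large $n$, the time $u_n\coloneqq H^n_{t_n}$ is at most $u_0$, and $\Phi^n_{u_n}=t_n$. Every limit point $u$ of $(u_n)$ therefore has $\Phi_u=t$. Along a subsequence with $u_n\to u$, \eqref{eq:inverse} and Lemma~\ref{lem:clock} give
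\[
Z^n_{t_n}\to S^{-1}(B_u)=Z_{\Phi_u}=Z_t.
\]
So $Z^n_{t_n}\to Z_t$ whenever $t_n\to t$. This is equivalent to locally uniform convergence together with continuity of the limit.
\end{proof}

\subsection{Localisation at walls and traps}

Put $J_n(y)\coloneqq\{j_n(y)\}$ if $y$ is a wall, and $J_n(y)\coloneqq\{j_n(y),j_n(y)+1\}$ if $y$ is a trap. For a finite set $F$, let $J_n(F)\coloneqq\bigcup_{y\in F}J_n(y)$. The following result sharpens Proposition~\ref{prop:stone} to the level of single edges.

\begin{proposition}\label{prop:loc}
Let $0\le s<t$. In the coupling of Proposition~\ref{prop:stone}:
\begin{enumerate}
\item[(a)] $\oZ_{[s,t]}$ is almost surely a wall, and $P\big(\oX_{[s\gamma_n,t\gamma_n]}\in J_n(\oZ_{[s,t]})\big)\to1$;
\item[(b)] under \eqref{RWT}, $Z_t$ is almost surely a trap, and $P\big(X_{t\gamma_n}\in J_n(Z_t)\big)\to1$.
\end{enumerate}
\end{proposition}

We deduce this from the next lemma, in which the conductances are arbitrary positive numbers and $c(x)\coloneqq c_{x-1}+c_x$.

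\begin{lemma}\label{lem:key}
Let $I=\{a,\dots,b\}\subset\Z$, let $\tau$ be the exit time of $X$ from $I$, and let $t>0$. Put
\[
V\coloneqq\sum_{x\in I}c(x),\qquad R\coloneqq\sum_{i\in I}r_i,\qquad\kappa\coloneqq VR/t.
\]
Then, for all $x,y\in I$,
\begin{align}
P_x(X_t=y,\ \tau>t)&\le\kappa^2\,\frac{c(y)}V,\label{eq:pos}\\
P_x(\oX_t=y,\ \tau>t)&\le(2\kappa+4\kappa^2)\,\frac{r_y}R.\label{eq:max}
\end{align}
\end{lemma}

\begin{proof}
For $z\in I$, let $\tau_z$ be the exit time from $I_z\coloneqq\{a,\dots,z\}$. For $x,y\in I_z$, define the symmetric kernels
\[
p^z_s(x,y)\coloneqq\frac{P_x(X_s=y,\ \tau_z>s)}{c(y)},\qquad g^z(x,y)\coloneqq\int_0^\infty p^z_s(x,y)\,ds.
\]
The number $g^z(x,x)$ is the effective resistance from $x$ to the complement of $I_z$. By symmetry and the strong Markov property,
\begin{equation}\label{eq:green}
g^z(x,y)=g^z(y,x)\le g^z(x,x)\le r_x+\dots+r_z.
\end{equation}
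The killed generator is self-adjoint on $\ell^2(I_z,c)$. Let $(\phi_k)$ be an orthonormal basis of eigenfunctions, with eigenvalues $-\beta_k<0$. Then $g^z(x,\cdot)=\sum_k\beta_k^{-1}\phi_k(x)\phi_k$, so by Parseval's identity and \eqref{eq:green},
\[
\sum_k\beta_k^{-2}\phi_k(x)^2=\sum_{y\in I_z}g^z(x,y)^2c(y)\le Vg^z(x,x)^2.
\]
Since $e^{-u}\le u^{-2}$ for $u>0$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:hk}
p^z_s(x,y)=\sum_ke^{-\beta_ks}\phi_k(x)\phi_k(y)\le\frac V{s^2}\,g^z(x,x)\,g^z(y,y).
\end{equation}
Taking $z=b$ and bounding both Green functions by $R$ proves \eqref{eq:pos}.

For \eqref{eq:max} we may assume $x\le y$. Let $T$ be the hitting time of $y$. On the event in \eqref{eq:max}, we have $T\le t$ and $T<\tau$, and after time $T$ the walk stays in $I_y$ for a further time $t-T$. By \eqref{eq:green},
\[
E_y[\tau_y]=\sum_{x'\in I_y}g^y(y,x')c(x')\le Vr_y.
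\]
The case $T\le t/2$ therefore contributes at most $P_y(\tau_y>t/2)\le 2Vr_y/t=2\kappa r_y/R$. The case $T>t/2$ requires $x<y$. On $\{T<\tau\}$, the time $T$ then has density
\[
f(s)=c_{y-1}\,p^{y-1}_s(x,y-1)\le c_{y-1}\,\frac V{s^2}\,R\,r_{y-1}=\frac{VR}{s^2},
\]
by \eqref{eq:hk} and \eqref{eq:green}. So this case contributes at most
\[
\int_{t/2}^tf(s)\,P_y(\tau_y>t-s)\,ds\le\frac{4VR}{t^2}\,E_y[\tau_y]\le4\kappa^2\,\frac{r_y}R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
Let $(\xi_n,\xi,\pi_n,\pi)$ stand for $(\oX_{[s\gamma_n,t\gamma_n]},\oZ_{[s,t]},\rho_n,\rho)$ in case (a), and for $(X_{t\gamma_n},Z_t,m_n,m)$ in case (b). In both cases $\xi_n/n\to\xi$ almost surely, $\pi$ is purely atomic, and
\[
\liminf_{n\to\infty}\pi_n\big(n^{-1}J_n(y)\big)\ge\pi(\{y\})\quad\text{for every atom $y$ of $\pi$}.
\]

Fix a positive integer $K$, and let $G_n$ be the event that $X$ stays in $I=\{-Kn,\dots,Kn\}$ up to time $t\gamma_n$. For this interval and the tilted conductances,
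\[
V/v_n=2m_n([-K,K])\qquad\text{and}\qquad R/d_{n,0}=\rho_n([-K,K])
\]
have finite positive limits. In particular $VR/\gamma_n$ is bounded. We apply \eqref{eq:max} after the Markov property at time $s\gamma_n$ in case (a), and \eqref{eq:pos} in case (b). This gives a constant $C$, independent of $n$ and $i$, with
\[
P(\xi_n=i,\ G_n)\le C\pi_n(\{i/n\}),\qquad i\in I.
\]
Let $F$ be a finite set of atoms of $\pi$ in $(-K,K)$. Summing over $i\in I\setminus J_n(F)$,
\[
\limsup_{n\to\infty}P\big(\xi_n\notin J_n(F)\big)\le P\Big(\sup_{u\le t}|Z_u|\ge K\Big)+C\pi\big([-K,K]\setminus F\big).
\]
Given $\delta>0$, we choose $K$ and then $F$ so that the right-hand side is less than $\delta$.

If $\xi_n\in J_n(y)$ for infinitely many $n$, then $\xi=y$. Hence $P(\xi_n\in J_n(y),\ \xi\ne y)\to0$ for each $y\in F$, and so
\[
\liminf_{n\to\infty}P\big(\xi\in F,\ \xi_n\in J_n(\xi)\big)\ge1-\delta.
\]
As $\delta$ is arbitrary, both claims follow.
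\end{proof}

\section{Proof of the aging results}\label{sec:aging}

We use the coupling of Proposition~\ref{prop:env} and fix a typical realisation of the environments. The annealed statements follow from the quenched ones below by dominated convergence. Fix $h>1$.

\subsection{Aging of the maximum}

\begin{proof}[Proof of Proposition~\ref{prop:walls}]
By Proposition~\ref{prop:loc}(a), with probability tending to one,
\[
\oX_{\gamma_n}=j_n(\oZ_1)\qquad\text{and}\qquad\oX_{[\gamma_n,h\gamma_n]}=j_n(\oZ_{[1,h]}).
\]
Distinct walls $y,y'$ have $|j_n(y)-j_n(y')|\to\infty$. Therefore
\[
P\big(\oX_{\gamma_n}=\oX_{[\gamma_n,h\gamma_n]}\big)\to P\big(\oZ_1=\oZ_{[1,h]}\big).
\]
By Definition~\ref{def:conv}, the rescaled resistance of the edge $\oX_{\gamma_n}$ converges in probability to $\rho(\{\oZ_1\})>0$. The annealed law of this limit has no atom, since for each fixed number there is almost surely no wall of that size.

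It remains to prove $0<\theta(h)<1$. In both arguments we chain the events of Lemma~\ref{lem:steer} by the strong Markov property of $B$.

Choose a wall $y>0$. With positive probability, $B$ stays in $(S(-1),S(y))$ up to time $H_h$, and visits $S(y-)$ both in $[0,H_1]$ and in $[H_1,H_h]$. (Apply parts (a) and (b) of the lemma in turn with $t=1$, and again from time $H_1$ with $t=h-1$.) On this event, Lemma~\ref{lem:clock} gives $\oZ_1=\oZ_{[1,h]}=y$. So $\theta(h)>0$.

Also with positive probability, $B$ stays in $(S(-1),S(1))$ up to time $H_1$, then reaches $S(3)$ before time $H_h$, and then stays in $(S(2),S(4))$ up to time $H_h$. Thus
\begin{equation}\label{eq:move}
P\big(\oZ_1\le1,\ Z_h\ge2\big)>0,
\end{equation}
and so $\theta(h)<1$.
\end{proof}

\subsection{Aging of the position under \texorpdfstring{\eqref{RWT}}{(RWT)}}

\begin{proof}[Proof of Proposition~\ref{prop:traps}, aging]
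By Proposition~\ref{prop:loc}(b), $Z_1$ and $Z_h$ are traps, and with probability tending to one, $X_{b_n}\in J_n(Z_1)$ and $X_{hb_n}\in J_n(Z_h)$. Each set $J_n(y)$ has diameter one, and the distance between the sets of two distinct traps diverges. Therefore
\begin{equation}\label{eq:quenched}
P\big(|X_{b_n}-X_{hb_n}|\le1\big)\to P(Z_1=Z_h).
\end{equation}

The bound $\widetilde\theta(h)<1$ follows from \eqref{eq:move}. For positivity, choose a trap $y$ and an integer $K>|y|$ such that $p\coloneqq P(Z_1=y,\ |Z_{(1+h)/2}|<K)>0$. Let $I$ and $V$ be as in the proof of Proposition~\ref{prop:loc}, and put $u=(h-1)b_n/2$. By reversibility and the Cauchy--Schwarz inequality,
\[
P_x(X_{2u}=x)=\sum_{z\in\Z}P_x(X_u=z)^2\,\frac{c^{\lambda/n}(x)}{c^{\lambda/n}(z)}\ge\frac{c^{\lambda/n}(x)}V\,P_x(X_u\in I)^2.
\]
For $x\in J_n(y)$ we have $c^{\lambda/n}(x)\ge c^{\lambda/n}_{j_n(y)}$. The Markov property and Jensen's inequality now give
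\[
P(X_{b_n}=X_{hb_n})\ge\frac{c^{\lambda/n}_{j_n(y)}}V\,P\big(X_{b_n}\in J_n(y),\ X_{b_n+u}\in I\big)^2.
\]
The lower limit of the right-hand side is at least $p^2m(\{y\})/(2m([-K,K]))>0$. So the limit in \eqref{eq:quenched} is positive, and $\widetilde\theta(h)>0$.
\end{proof}

\section{Proof of the sub-aging result}\label{sec:sub}

Assume \eqref{RWT}. The time taken to leave a trap depends on the two adjacent conductances, so we first include these in the coupling.

\begin{lemma}\label{lem:marks}
Fix $\varepsilon>0$. The coupling of Proposition~\ref{prop:env} can be chosen so that, almost surely, every trap $y$ with $w_y>\varepsilon$ satisfies
\[
\big(c_{j_n(y)-1},\,c_{j_n(y)+1}\big)=(A^0_y,A^2_y)\quad\text{for all large $n$}.
\]
Here $A^0_y,A^2_y$ do not depend on $n$ and, given the limit environment, are independent copies of $c_0$.
\end{lemma}

\begin{proof}
Start from any coupling as in Proposition~\ref{prop:env}, and suppose that $i_n/n\to y$ along a subsequence. Then $r_{i_n}/d_{n,0}\to0$ unless $y$ is a wall. Also $c_{i_n}/d_{n,\infty}\to0$ unless $y$ is a trap and $i_n=j_n(y)$ infinitely often. Indeed, vague convergence bounds the limiting mass near $y$ by the mass of $\{y\}$, and at a trap the edge $j_n(y)$ already accounts for all of it.

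Call edge $i$ \emph{deep} if $c_i>\varepsilon d_{n,\infty}$. Almost surely, no trap has depth exactly $\varepsilon$, and the traps of greater depth form a locally finite set. So for each integer $K$ and all large $n$, the deep edges in $[-Kn,Kn]$ are exactly the $j_n(y)$ with $|y|<K$ and $w_y>\varepsilon$. Their neighbours have conductance $o(d_{n,\infty})$ and resistance $o(d_{n,0})$.

List the edges that are not deep but are adjacent to a deep edge as $\dots<i_0<0\le i_1<\cdots$. Let $(C_k)_{k\in\Z}$ be i.i.d.\ copies of $c_0$, independent of everything else and the same for all $n$. Replace $c_{i_k}$ by $C_k$ whenever $C_k\le\varepsilon d_{n,\infty}$. Given the set of deep edges, the other conductances are i.i.d.\ with the law of $c_0$ conditioned on $c_0\le\varepsilon d_{n,\infty}$, independently of the deep ones, both before and after this operation. Hence $\omega_n$ still has law $\mathbf P$.

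If $w_y>\varepsilon$, then for large $n$ the neighbours of $j_n(y)$ receive the values $C_k$ and $C_{k+1}$, where $k$ is determined by the rank of $y$ among the traps of depth greater than $\varepsilon$. These values are $A^0_y$ and $A^2_y$. In each window $[-Kn,Kn]$ a bounded number of edges is changed, and both their old and their new contributions to $\rho_n$ and $m_n$ vanish. So $\omega_n$ still converges to $(\rho,m)$, with the same $j_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:traps}, sub-aging]
Fix $h,\varepsilon>0$ and a typical realisation of the coupling in Lemma~\ref{lem:marks}. Let $\mathcal E_n$ be the event that the range of $X$ over $[b_n,b_n+hd_{n,\infty}]$ has diameter at most one.

Take a trap $y$ with $w_y>\varepsilon$, and write $j=j_n(y)$. A jump from $j$, respectively from $j+1$, leaves $J_n(y)$ with probability
\[
p_n\sim\frac{A^0_y}{w_yd_{n,\infty}},\qquad\text{respectively}\qquad q_n\sim\frac{A^2_y}{w_yd_{n,\infty}}.
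\]
The number $N$ of jumps in time $hd_{n,\infty}$ is Poisson with mean $hd_{n,\infty}$, and is independent of the jump chain. Starting from $j$, the walk therefore stays in $J_n(y)$ for this long with probability
\[
E\left[(1-p_n)^{\lceil N/2\rceil}(1-q_n)^{\lfloor N/2\rfloor}\right]\longrightarrow e_y\coloneqq\exp\left(-h\,\frac{A^0_y+A^2_y}{2w_y}\right).
\]
Any other path from $j$ whose range has diameter at most one begins with a jump to $j-1$, which has probability $p_n\to0$. The same argument applies from $j+1$. By the Markov property and Proposition~\ref{prop:loc}(b),
\[
P\big(\mathcal E_n,\ X_{b_n}\in J_n(y)\big)\to P(Z_1=y)\,e_y.
\]

Sum this over a finite set $F$ of such traps, and note that $P(X_{b_n}\notin J_n(F))\to P(Z_1\notin F)$. Letting $F$ increase to the set of all traps of depth greater than $\varepsilon$, we get
\[
\limsup_{n\to\infty}\Big|P(\mathcal E_n)-\sum_{y:\,w_y>\varepsilon}P(Z_1=y)\,e_y\Big|\le P(w_{Z_1}\le\varepsilon).
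\]
Now average over the environments. The probabilities $P(Z_1=y)$ depend only on the limit environment, so Lemma~\ref{lem:marks} and the reverse Fatou lemma give
\[
\limsup_{n\to\infty}\left|\Prob^{\lambda/n}(\mathcal E_n)-\EVal^\lambda\left[e^{-h(A^0+A^2)/(2A^1)};\ A^1>\varepsilon\right]\right|\le\Prob^\lambda(A^1\le\varepsilon).
\]
Since $A^1>0$ almost surely, letting $\varepsilon\to0$ proves the convergence. Finally, $0<\overline\theta(h)<1$ because $A^0,A^1,A^2$ all lie in $(0,\infty)$.
\end{proof}

\section{Two lemmas on the limit process}\label{sec:facts}

Brownian local time at the starting point is positive at all positive times, and is continuous in space. Since $S$ is right-continuous and $m$ charges every open interval, it follows that
\begin{equation}\label{eq:increase}
\text{if $B_0=S(x)$, then almost surely $\Phi_u>0$ for all $u>0$.}
\end{equation}

\begin{lemma}\label{lem:clock}
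Almost surely, $\Phi_u\to\infty$ as $u\uparrow\zeta$, and $Z_{\Phi_u}=S^{-1}(B_u)$ for all $u<\zeta$.
\end{lemma}

\begin{proof}
Let $T_k$ be the hitting time of $S(k)$ by $B$. For $k\ge0$, put
\[
\eta_k\coloneqq\int_{(k,k+1)}L_{T_{k+1}}(S(x))\,m(dx),
\]
which is positive for the same reason as in \eqref{eq:increase}. It depends only on the increments of $B$ during $[T_k,T_{k+1}]$ and on the restrictions of $\rho$ and $m$ to $(k,k+1)$. After translation, these restrictions are $e^{-2\lambda k}$ and $e^{2\lambda k}$ times a pair of measures, and the pairs are i.i.d.\ in $k$. By Brownian scaling, the two factors cancel in the law of $\eta_k$. So the $\eta_k$ are i.i.d.\ under $\Prob^\lambda$, and $\Phi_{T_K}\ge\eta_0+\dots+\eta_{K-1}\to\infty$. In the same way $\Phi_{T_{-K}}\to\infty$. As $T_K\wedge T_{-K}\uparrow\zeta$, the first claim follows.

The clock is constant on $[u,H_{\Phi_u}]$. For the second claim, it therefore suffices to show that $\Phi_{u'}>\Phi_u$ whenever the continuous function $S^{-1}(B)$ is not constant on $[u,u']\subset[0,\zeta)$. In that case there are rationals $q\in(u,u')$ and $x$ such that $B$ visits $S(x)$ during $[q,u')$. By \eqref{eq:increase} and the strong Markov property, $\Phi$ increases immediately after the first visit to $S(x)$ from time $q$ on. This holds almost surely for all rational pairs $(q,x)$ at once.
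\end{proof}

\begin{lemma}\label{lem:steer}
Fix the limit environment. Let $U$ be an open interval that has compact closure in $(S(-\infty),S(\infty))$ and contains some point $S(x)$. Let $\sigma$ be the exit time of $B$ from $U$, and let $z,z'\in U$ and $t>0$. For $B$ started from $z$, each of the following has positive probability:
\begin{enumerate}
\item[(a)] $B$ hits $z'$ at a time $T<\sigma$ with $\Phi_T<t$;
\item[(b)] $\Phi_\sigma>t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $z'\ne z$. Give $B$ a constant drift of size $\beta$ in the direction of $z'$. As $\beta\to\infty$, the probability of hitting $z'$ before $\sigma$ tends to one. The expected total local time at any level is at most $1/\beta$, so $\Phi_\sigma$ has expectation $O(1/\beta)$. Thus, for large $\beta$ and $u$, the event occurs with $T\le u$ with positive probability. By the Cameron--Martin theorem, the laws with and without drift are equivalent up to time $u$.

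(b) With positive probability, $B$ visits $S(x)$, then a fixed point of $U\setminus\{S(x)\}$, and then $z$, without leaving $U$. By \eqref{eq:increase}, the clock advances during this trip. So for some $\eta>0$, there is a positive probability of completing the trip with an advance of at least $\eta$. Repeat this more than $t/\eta$ times, using the strong Markov property.
\end{proof}

\end{document}
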